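\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\title{Prescribing the coexact $1$-form spectral gap of hyperbolic homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every number in an interval $[0,c]$ is a limit of coexact $1$-form spectral gaps of hyperbolic integral homology spheres. The same interval works for hyperbolic three-manifolds with any given finite first homology group. For rational homology spheres we prescribe the whole spectrum of the curl operator in a fixed neighborhood of zero, with signs and multiplicities, up to an arbitrarily small error.
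\end{abstract}

\maketitle

\section*{Introduction}

For a closed oriented hyperbolic three-manifold $Y$, let $\lambda_1^*(Y)$ be the least eigenvalue of the Hodge Laplacian on coexact $1$-forms. The coexact spectrum of $\mathbb{H}^3$ reaches down to zero, so it is not obvious that the numbers $\lambda_1^*(Y)$ have a positive limit point. Abdurrahman, Adve, Giri, Lowe and Zung \cite{AAGLZ} proved that they do, even among integral homology spheres. Lin and Lipnowski \cite{LL} then found four disjoint intervals, the highest being $[0.8196,0.8277]$, each of which contains a limit point for rational homology spheres. Their examples always have non-trivial first homology, and they raise the problem of locating a limit point for integral homology spheres.

In this paper we choose the limit and the homology first, and build the manifolds afterwards. Our manifolds are glued from finitely many kinds of pieces in the pattern of a comb. A comb has a single small eigenvalue, and the lengths of its successive legs act on this eigenvalue like the digits of an expansion. This leads to the following.

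\begin{thm}\label{thm1}
There is an absolute constant $c>0$ such that for \textbf{every} $\lambda\in[0,c]$ there is an infinite family $\{Y_n\}$ of hyperbolic \textbf{integral} homology spheres with $\lim_{n\to\infty}\lambda_1^*(Y_n)=\lambda$. More generally, and with the same $c$, one can require $H_1(Y_n;\Z)\cong A$ for any given finite abelian group $A$.
\end{thm}

For $\lambda>0$ the convergence is exponentially fast in the volume.

\subsubsection*{Higher eigenvalues} On coexact $1$-forms the Laplacian is the square of the curl operator $*d$. From now on, an \emph{eigenvalue of $Y$} is a non-zero eigenvalue of $*d$, counted with multiplicity. For rational homology spheres, the spectrum near zero is arbitrary in the limit.

\begin{thm}\label{thm2}
For every $k\geq1$ and all $t_1,\dots,t_k\in[-\sqrt c,\sqrt c]$ there is an infinite family $\{Y_n\}$ of hyperbolic rational homology spheres, each with exactly $k$ eigenvalues in $[-\sqrt c,\sqrt c]$, such that these eigenvalues converge to $t_1,\dots,t_k$.
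\end{thm}

In particular, every non-empty closed subset of $[0,c]$ is a Hausdorff limit of the parts in $[0,c]$ of coexact spectra. We can also fix the homology, provided that the targets have comparable sizes.

\begin{thm}\label{thm3}
For every $M\geq 1$ there is $\varepsilon_M>0$ with the following property. Let $A$ be a finite abelian group, and let $t_1,\dots,t_k$ be non-zero real numbers with $|t_i|\leq\varepsilon_M$ and $|t_i/t_j|\leq M$. Then there is an infinite family $\{Y_n\}$ of closed hyperbolic three-manifolds with $H_1(Y_n;\Z)\cong A$ whose $k$ eigenvalues of least modulus converge to $t_1,\dots,t_k$.
\end{thm}

\subsubsection*{Relation to earlier work} For functions on arithmetic surfaces, Magee \cite{Mag} and Hide and Petri \cite{HP} obtained an interval of limit points using random covers. Mukherjee \cite{Muk}, following Colin de Verdi\`ere \cite{CdV}, approximately prescribes the ratios of the first eigenvalues on functions of hyperbolic manifolds. Our greedy choice of leg lengths is modelled instead on Shearer's construction of caterpillar graphs whose spectral radii have a prescribed limit \cite{She}. From \cite{AAGLZ} we take the idea of controlling the coexact spectrum by patching primitives on the uniform models of \cite{BMNS}. These models determine eigenvalues only up to a bounded factor, and changing one leg changes the hyperbolic metric everywhere. The main new step is an exchange inequality (Lemma \ref{exchange}), which allows us to converge to an exact value nonetheless.

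\subsubsection*{What remains open} Our constant $c$ is not explicit. We do not claim that it reaches the intervals of \cite{LL}, and we prove nothing about the largest limit point. We also do not know whether Theorem \ref{thm2} holds for integral homology spheres.

\section{Trees of hyperbolic pieces}

Fix an oriented torus $T$ with curves $a,b$ such that $a\cdot b=1$. We record a class in $H^1(T;\R)$ by its periods $(x,y)$ on $a$ and $b$, so that the cup product is $\omega((x,y),(x',y'))=xy'-yx'$.

A \emph{node} is a compact connected oriented three-manifold $G$ whose boundary components are identified with $T$. A component is \emph{outgoing} if the identification preserves orientation, and \emph{incoming} otherwise. Let $\Lambda$ be the image of the restriction map $H^1(G;\R)\to H^1(\partial G;\R)$. We use four kinds of nodes, and for each the restriction map is injective.
\begin{itemize}
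\item A \emph{cap} is a solid torus. Here $\Lambda$ can be any rational line.
\item The \emph{junction} is a pair of pants times a circle, with one incoming and two outgoing components, and with $a$ as the circle factor. Here $\Lambda=\{x=x'=x'',\ y=y'+y''\}$.
\item A \emph{block} has one incoming and one outgoing component, and $\Lambda$ is the graph of a linear map. For a map in $\mathrm{SL}_2(\Z)$ we use $T\times[0,1]$. The \emph{doubling block} $(x,y)\mapsto(2x,y/2)$ is the exterior of a two-component link with linking number two. Its first homology is free on the meridians $a_{\rm in},b_{\rm out}$, with $a_{\rm out}=2a_{\rm in}$ and $b_{\rm in}=2b_{\rm out}$. The block $(x,y)\mapsto(x/20-y,x)$ is a junction with one outgoing component capped by the line $y=x/20$, followed by $(x,y)\mapsto(-y,x)$.
\item A \emph{connector} is a connected sum of three caps. Here $\Lambda$ is a direct sum of three lines.
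\end{itemize}
Only finitely many nodes occur in Section \ref{combs}, and we fix this list once and for all. A \emph{diagram} is a finite tree with directed edges, with a node at each vertex $v$ whose boundary components are matched with the incident edges. It describes a closed three-manifold. We write $\Lambda_v$ for the subspace at $v$, and $\dist$ for distance in the tree.

We now replace the nodes by hyperbolic pieces. At each boundary component take a boundary connected sum with a solid torus. The component becomes a genus two surface $\Sigma$ with extra curves $a',b'$, and we arrange that $a'$ bounds a disk at outgoing components and $b'$ bounds a disk at incoming ones. By Myers \cite{Mye}, a compact oriented three-manifold without boundary spheres is homology cobordant, relative to its boundary, to one which is irreducible, atoroidal and acylindrical with incompressible boundary. Fix such a \emph{piece} for each enlarged node, and write $P_v$ for the piece at $v$.

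Fix a pseudo-Anosov map $\psi$ of $\Sigma$ acting trivially on homology \cite{FM}, and glue the pieces of a diagram using $\psi^N$ at every edge. By Mayer--Vietoris, the resulting manifold $Y$ has the same first homology as the manifold glued from the nodes.

The main theorem of \cite{BMNS} applies to gluings of copies of finitely many such pieces with marked boundary. Given a bound on the subsurface projections between the two markings on each gluing surface, if these markings are far enough apart in the curve complex, then the gluing is hyperbolic and uniformly bi-Lipschitz to a model assembled from the pieces and the gluing data. For a marking and its image under $\psi^N$ the projections are bounded independently of $N$, while the distance tends to infinity. We fix a large $N$ and absorb $\psi^N$ into the parametrizations of the outgoing components. Then every $Y$ is hyperbolic, and uniformly bi-Lipschitz to a metric assembled from one fixed metric on each piece. We identify $Y$ with this model, but always use the hyperbolic metric. The injectivity radius of $Y$ is uniformly bounded below, and its volume is comparable to the number of vertices.

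Throughout, $C$ denotes large constants and $\alpha$ a small positive constant, depending only on these choices. We call such constants \emph{absolute}. The next result says that changing a diagram has little effect far away.

\begin{prop}\label{inflex}
Let $U$ be the union of the pieces of a proper subtree common to the diagrams of $Y$ and $Y'$. For $p\in U$, let $D(p)$ be the distance in the tree from the piece containing $p$ to the pieces meeting $\partial U$. There is a Lipschitz map $F$ from $U\subset Y'$ to $Y$ such that:
\begin{enumerate}
\item $F$ equals the tautological identification where $D=0$, and is within distance $C$ of it everywhere;
\item at almost every $p$, the derivative of $F$ is within $Ce^{-\alpha D(p)}$ of an orientation-preserving isometry;
\item the image of $F$ contains all pieces of $U$ with $D\geq C$.
\end{enumerate}
\end{prop}

\begin{proof}
We use an elementary consequence of the lower bound on the injectivity radius. The points of $\mathbb{H}^3$ moved a bounded distance by two non-commuting elements of $\pi_1(Y)$ form a set of bounded diameter, lying at bounded distance from their axes. Indeed, if the diameter were large, the commutator would have a very small displacement somewhere. Note that every point of a piece, or of a gluing surface, is the base point of two non-commuting loops of bounded length in that piece or surface.

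The fundamental groups of $U$, of the pieces and of the gluing surfaces are not virtual fiber groups, so they are convex cocompact \cite{Can}. Thurston's bounded image theorem states that the skinning map of an acylindrical hyperbolizable manifold without boundary tori has bounded image in Teichm\"uller space \cite{Ken,BBCM}. The two conformal boundary components of the quasi-Fuchsian group of a gluing surface are skinning images for the two adjacent pieces. These groups therefore range in a compact set, and their convex cores have bounded diameter. Hence each lift of a gluing surface to $\mathbb{H}^3$ is at bounded Hausdorff distance from the convex hull of its limit set.

Let $Y_U$ and $Y'_U$ be the covers corresponding to $\pi_1(U)$, with the lifted embeddings $\iota$ and $\iota'$ of $U$. A geodesic segment that leaves a lift of $U$ and returns must do so through the same lifted surface. So the convex core of $Y'_U$ lies in a bounded neighborhood of $\iota'(U)$, and the injectivity radius on the core is bounded above and below. By the first paragraph, $\iota'(U)$ lies in a bounded neighborhood of the core. The boundary of the core consists of boundary components of quasi-Fuchsian cores, so it lies at bounded distance from $\iota'(\partial U)$. It follows that $\iota'(p)$ has distance at least $D(p)/C-C$ from the complement of the core.

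The conformal boundary components of $Y_U$ and $Y'_U$ are among those of the quasi-Fuchsian groups above. The two groups are thus uniformly quasiconformally conjugate, and there is a uniformly bi-Lipschitz diffeomorphism $Y'_U\to Y_U$ respecting markings and orientations \cite[Section 5]{BB}. McMullen's inflexibility theorem \cite[Theorem 2.11]{McM} states that such a map is homotopic to a diffeomorphism $\Phi$ whose bi-Lipschitz constant at distance $s$ from the complement of the core is at most $1+Ce^{-\alpha s}$. The constants depend only on the original bi-Lipschitz constant and on the two bounds for the injectivity radius on the core.

By the first paragraph, the equivariant lifts of $\Phi\iota'$ and $\iota$ are a bounded distance apart. Interpolate along geodesics from $\iota$ on $\{D=0\}$ to $\Phi\iota'$ on $\{D\geq2\}$, and project to $Y$. This gives (1) and, after decreasing $\alpha$, (2). Finally, $\Phi^{-1}\iota(p)$ is at bounded distance from $\iota'(p)$, which gives (3).
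\end{proof}

\section{Periods and small eigenvalues}

We work with real $1$-forms $\eta$ such that $\eta$ and $d\eta$ are in $L^2$. This class is preserved by bi-Lipschitz maps, and $*d$ is self-adjoint on it. Set
\[
Q_t(\eta)=\|d\eta\|^2-t\int_Y\eta\wedge d\eta=\langle *d\eta-t\eta,*d\eta\rangle .
\]
Expanding in eigenforms shows that \emph{if $Q_t(\eta)<0$ for some $\eta$, then $Y$ has an eigenvalue strictly between $0$ and $t$.}

Consider assignments $u=(u_e)$ of a vector in $\R^2$ to each edge. Let $|u|_v$ be the largest $|u_e|$ among the edges at $v$. The \emph{defect} $\delta_v=\delta_v(u)$ is the distance to $\Lambda_v$ of the tuple of vectors at $v$. We write $\|u\|$ and $\|\delta\|$ for $\ell^2$ norms, and $\|\eta\|_v$ for the $L^2$ norm of $\eta$ on the pieces within distance two of $v$.

Each edge $e$ has a fixed collar $N_e\cong\Sigma\times[0,1]$ inside the piece at its tail. Fix a cutoff $\chi_e$ on $N_e$ that increases from $0$ to $1$ in the direction of $e$. For each $u$ we choose a $1$-form $\zeta(u)$ as follows. Near $N_e$ it is pulled back from a closed form on $\Sigma$, linear in $u_e$, with periods $u_e$ on $a,b$ and zero on $a',b'$. On $P_v$ it is a fixed linear function of the vectors at $v$, closed whenever these lie in $\Lambda_v$. Thus $|\zeta(u)|\leq C|u|_v$ and $|d\zeta(u)|\leq C\delta_v$ on $P_v$.

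On the piece of an identity block with incoming vector $u'$ and outgoing vector $u''$, we have
\begin{equation}\label{hel}
\int_{P_v}\zeta(u)\wedge d\zeta(u)=-\omega(u',u'')+O(|u''-u'|^2).
\end{equation}
This follows from Stokes' theorem after splitting off the closed form with vector $u'$ at both ends.

Conversely, a form $\eta$ determines a class in $H^1(\Sigma;\R)$ at each edge: its cup product with the class of a closed form $h$ is $\int_{N_e}d\chi_e\wedge\eta\wedge h$. The \emph{periods} $u(\eta)$ are the values of these classes on $a,b$. Clearly $|u(\eta)|_v\leq C\|\eta\|_v$.

\begin{lemma}\label{periods}
Let $u=u(\eta)$.
\begin{enumerate}
\item We have $\delta_v(u)\leq C\|d\eta\|_v$.
\item If $e$ is incident to $v$, then $\eta=\zeta(u)+df+\gamma$ on $N_e$, with $\|\gamma\|_{L^2(N_e)}\leq C\|d\eta\|_v$.
\item If $\xi$ is coclosed, then $|\langle\xi,\eta\rangle|\leq C\sum_v\|\xi\|_v\,(|u|_v+\|d\eta\|_v)$.
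\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat P_v$ be $P_v$ together with the collars of its incoming edges. On a fixed compact manifold with boundary $d$ has closed range. So on $\hat P_v$ the form $\eta$ is within $C\|d\eta\|_{L^2(\hat P_v)}$ of a closed form, which proves (1). Applied at both ends of an edge, this also bounds the periods on $a'$ and $b'$ by $C\|d\eta\|_v$. The same argument on $N_e$ then gives (2).

Since $H^1(P_v;\R)$ injects into $H^1(\partial P_v;\R)$, we can write $\eta=df_v+\gamma_v$ on $\hat P_v$ with $\|\gamma_v\|\leq C(|u|_v+\|d\eta\|_v)$. As the diagram is a tree, we can add constants to the $f_v$ so that $f_v-f_w$ has mean zero on the collar of each edge $vw$. The Poincar\'e inequality bounds its norm there by $C(\|\gamma_v\|+\|\gamma_w\|)$. Patch the $f_v$ to a function $f$ using the $\chi_e$. Then (3) follows from $\langle\xi,\eta\rangle=\langle\xi,\eta-df\rangle$.
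\end{proof}

Taking $\eta=\xi$, we obtain for every coclosed $\xi$
\begin{equation}\label{global}
\|\xi\|\leq C(\|u(\xi)\|+\|d\xi\|).
\end{equation}
For eigenforms there is a local version.

\begin{lemma}\label{local}
Suppose that every ball of radius $s$ in the tree has at most $(2s+1)^2$ vertices. If $*d\xi=\tau\xi$ with $0<|\tau|\leq\alpha$, and $u=u(\xi)$, then
\[
\sup_{P_v}|\xi|\leq C\mu_v,\qquad \delta_v\leq C|\tau|\mu_v,\qquad\text{where }\ \mu_v=\max_w e^{-\alpha\dist(v,w)}|u|_w .
\]
\end{lemma}

\begin{proof}
Let $\rho_w=e^{-4\alpha\dist(v,w)}$, and interpolate these constants across the collars to a function $\rho$. Then
\[
|u(\rho\xi)|_w+\|d(\rho\xi)\|_w\leq C\rho_w(|u|_w+\alpha\|\xi\|_w),
\]
with $C$ independent of $\alpha\leq 1$. Apply Lemma \ref{periods}(3) to $\eta=\rho\xi$. For small $\alpha$ the last term can be absorbed, so
\[
\sum_w\rho_w\|\xi\|_w^2\leq C\sum_w\rho_w|u|_w^2\leq C\mu_v^2,
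\]
where the last step uses the growth assumption. Elliptic estimates and Lemma \ref{periods}(1) finish the proof.
\end{proof}

\section{Combs}\label{combs}

Let $\kappa\in\{0,1/20\}$ and $\sigma=\kappa/(1+\kappa^2)$. Let $\beta=\pm4^{-r}$ for an integer $r\geq0$, and let $S,L_1,\dots,L_n$ be positive integers.

\begin{defn}
The \emph{comb} with these data consists of a head, $n$ cells and a final cap, in this order.
\begin{itemize}
\item The \emph{head} starts with a cap with line $y=\pm x$, the sign being that of $\beta$. It continues with $r$ doubling blocks if $\kappa\ne0$, and with $4^r-1$ blocks $(x,y)\mapsto(x\pm y,y)$ if $\kappa=0$. It ends with the block $(x,y)\mapsto(\kappa x-y,x)$.
\item \emph{Cell $j$} starts with a junction. One outgoing edge leads to \emph{leg $j$}, which consists of $L_j$ identity blocks and a cap with line $x=\sigma y$. The other leads through $S$ identity blocks and the block $(x,y)\mapsto(-y,x)$ to the next cell, or to the final cap.
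\item The \emph{final cap} has line $x=\kappa y$.
\end{itemize}
\end{defn}

We use the same word for the associated hyperbolic manifold. A comb is a path with pendant paths, so it satisfies the growth assumption of Lemma \ref{local}.

Given $u$, let $x_j$ be the first coordinate on the edge entering cell $j$, where the final cap counts as cell $n+1$. Let $x_0$ be the second coordinate on the edge entering cell $1$, and $w_j$ the second coordinate on the first edge of leg $j$. If all defects vanish, then the edge entering cell $j$ carries $(x_j,x_{j-1})$, every edge of leg $j$ carries $(x_j,w_j)$, and
\begin{equation}\label{static}
x_1=(\kappa-\beta)x_0,\qquad w_j=x_{j-1}+x_{j+1},\qquad x_j=\sigma w_j,\qquad x_{n+1}=\kappa x_n .
\end{equation}
When $\kappa=0$ the same elimination works in integral homology. It leaves generators $a_0,\dots,a_{n+1}$ with relations $a_0=\mp4^ra_1$ and $a_1=\dots=a_{n+1}=0$. Hence \emph{a comb with $\kappa=0$ is an integral homology sphere.}

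Let $u^*$ be the assignment on the head which has no defects and ends with $(\kappa-\beta,1)$. It satisfies $|u^*_e|\leq2$. For every $u$ we have
\begin{equation}\label{head}
\|u-x_0u^*\|_{\ell^p(\rm head)}\leq H\|\delta\|_{\ell^p(\rm head)}\quad(p=2,\infty),\qquad\|u^*\|\leq H,
\end{equation}
where $H$ depends only on $r$ if $\kappa=0$, and is absolute if $\kappa\ne0$. The first case is finite-dimensional linear algebra. In the second, solve for the first coordinates of $u-x_0u^*$ backwards along the doubling blocks, and then for the second coordinates forwards from the cap. Both recursions contract by a factor of two. From now on all $L_j$ are assumed to exceed $S$, $H^2$ and a large absolute constant.

\begin{lemma}\label{linear}
On a comb with all $L_j\leq\bar L$, every $u$ satisfies
\[
\|u\|\leq C\big(\bar L\|\delta\|+\bar L^{1/2}|x_0|\big),\qquad|\beta x_0|\leq C\bar L^{1/2}\|\delta\| .
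\]
\end{lemma}

\begin{proof}
Let $\Delta_j$ be the sum of the defects in cell $j$ and, if $j>1$, in cell $j-1$. By Cauchy--Schwarz, $\|\Delta\|\leq C\bar L^{1/2}\|\delta\|$. The two middle equations of \eqref{static} hold up to $O(\Delta_j)$, and the last up to $O(\Delta_{n+1})$. In terms of $p_j=x_j-\kappa x_{j-1}$ they read
\[
p_j=\kappa p_{j+1}+O(\Delta_j),\qquad p_{n+1}=O(\Delta_{n+1}).
\]
Therefore $\|p\|\leq C\|\Delta\|$ and $\|x\|\leq C(|x_0|+\|\Delta\|)$. Cell $j$ has $O(\bar L)$ edges, on each of which $|u_e|\leq C(|x_{j-1}|+|x_j|+|x_{j+1}|+\Delta_j)$. With \eqref{head}, this gives the first inequality. The second follows because $p_1=-\beta x_0+O(H\|\delta\|)$.
\end{proof}

To prescribe the homology, write an integer $q\geq1$ as $q=\sum_{j=0}^ms_j4^j$ with digits $s_j\in\{1,2,3,4\}$. The \emph{chain} $G_q$ is a path which begins and ends with a cap with line $y=0$. In between there are $m+1$ groups of blocks $(x,y)\mapsto(x,x+y)$, of sizes $s_0,\dots,s_m$, separated by single doubling blocks.

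\begin{lemma}\label{chain}
The chain $G_q$ has first homology $\Z/q$, and every $u$ on it satisfies $\|u\|\leq C\|\delta\|$.
\end{lemma}

\begin{proof}
The classes $a_j,b_j$ at the start of group $j$ generate the homology, with relations
\[
b_0=0,\qquad a_{j+1}=2a_j,\qquad b_j=2b_{j+1}-s_ja_j,\qquad b_m=-s_ma_m .
\]
Elimination leaves the generator $a_0$ and the relation $qa_0=0$.

Let $u^\circ$ have no defect except at the last cap, and have first coordinate $1$ on the last edge. Then $\|u^\circ\|\leq C$. Since the digits are positive, its second coordinate on the last edge is at least $1$. Let $x$ be the first coordinate of $u$ on that edge. The two contracting recursions used for \eqref{head} give $\|u-xu^\circ\|\leq C\|\delta\|$, and the last cap then gives $|x|\leq C\|\delta\|$.
\end{proof}

Given several combs and chains, we form their \emph{join}. Replace the last cap of each by the connector which is its connected sum with an incoming cap $y=0$ and an outgoing cap $x=0$. Attach these connectors to one another in a row, and close the row with an outgoing cap $x=0$ and an incoming cap $y=0$. The manifold glued from the nodes is the connected sum of the original ones and of copies of $S^3$, so its first homology is the direct sum of theirs. On each new edge, $|u_e|$ is bounded by the sum of the two adjacent defects.

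\begin{prop}\label{count}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $Y$ be a comb (with $k=1$), or a join of $k$ combs and any number of chains, and suppose that all legs have length at most $\bar L$. Then $Y$ is a rational homology sphere with at most $k$ eigenvalues in $[-c_0/\bar L,c_0/\bar L]$.

If $Y$ is a comb, all its eigenvalues have modulus at least $c_0|\beta|/\bar L$, and one of them has the sign of $\beta$ and modulus at most $|\beta|/(c_0L_1)$.
\end{prop}

\begin{proof}
Suppose that $\xi$ is coclosed and that $x_0=0$ on each comb. By \eqref{global} and Lemmas \ref{periods}(1), \ref{linear} and \ref{chain}, we have $\|\xi\|\leq C\bar L\|d\xi\|$. The span of any $k+1$ independent eigenforms contains such a non-zero $\xi$, which gives the count. A harmonic form has $x_0=0$ on each comb by Lemma \ref{linear}, so it vanishes. On a comb, the two inequalities of that lemma give $\|\xi\|\leq C\bar L|\beta|^{-1}\|d\xi\|$ for all coclosed $\xi$, which is the lower bound.

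For the upper bound, take $u=u^*$ on the head and $x_j=\kappa^{j-1}(\kappa-\beta)$ for $j\geq1$, with $0^0=1$. With $w_j=x_{j-1}+x_{j+1}$, all of \eqref{static} holds except that $\sigma w_1-x_1=\beta(1-\sigma\kappa)$. Along leg $1$, keep the second coordinate equal to $w_1\geq0.95$ and let the first vary linearly from $x_1$ to $\sigma w_1$. There are no defects elsewhere. By \eqref{hel},
\[
\int_Y\zeta(u)\wedge d\zeta(u)=w_1\beta(1-\sigma\kappa)+O(\beta^2/L_1),\qquad\|d\zeta(u)\|^2\leq C\beta^2/L_1 .
\]
Hence $Q_t(\zeta(u))<0$ for $t=\beta/(c_0L_1)$ if $c_0$ is small.
\end{proof}

\section{Prescribed limits}

Fix an integer $R>4/c_0^2$ and a sufficiently small absolute constant $0<\theta\leq c_0/R^2$. All three theorems follow from the next statement.

\begin{prop}\label{main}
For every $M\geq1$ there is an integer $L_*(M)$ with the following property. Let $L\geq L_*(M)$ be an integer, let $\kappa\in\{0,1/20\}$, and let $0<|t|\leq\theta/L$. If $\kappa=0$, assume also that $|t|\geq\theta/(ML)$. Then for all large $n$ there is a comb with parameter $\kappa$ and $n$ legs, of lengths in $[L,RL]$, such that every join involving it has an eigenvalue within $O(4^{-n})$ of $t$. The implied constant depends only on $M$.
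\end{prop}

\begin{proof}[Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}]
By a diagonal argument we may perturb the targets, so we assume that they are distinct and non-zero. In Theorem \ref{thm2} we may assume that $|t_i|<\sqrt c$, and in Theorem \ref{thm3} that $|t_i|\leq\varepsilon_M$ and $|t_i/t_j|\leq2M$.

For Theorem \ref{thm2}, take $\kappa=1/20$, $L=L_*(1)$ and $\sqrt c\leq\theta/L$. Let $Y_n$ be the join of the $k$ combs given by Proposition \ref{main}. It has an eigenvalue converging to each $t_i$. By Proposition \ref{count}, for large $n$ it has no others of modulus at most $c_0/(RL)$, and this number exceeds $\theta/L$.

For Theorem \ref{thm3}, take $\kappa=0$, $\varepsilon_M=\theta/L_*(4M)$ and $L=\lfloor\theta/\max|t_i|\rfloor$. Then Proposition \ref{main} applies to each $t_i$, with $4M$ in place of $M$. Include in the join a chain $G_q$ for each summand $\Z/q$ in a cyclic decomposition of $A$. Then $H_1(Y_n;\Z)\cong A$, and we conclude as before.

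In both cases the volumes grow linearly in $n$, so the families are infinite. Finally, require also that $c\leq\varepsilon_1^2$. Theorem \ref{thm1} for $\lambda>0$ is Theorem \ref{thm3} with $k=1$ and $t_1=\sqrt\lambda$, and a diagonal argument gives $\lambda=0$.
\end{proof}

We turn to the proof of Proposition \ref{main}. Given $M$, we will choose constants $\Theta$, $S$, $K$ and $L_*$, in this order. The letter $C'$ denotes constants that may depend on $M$, $\Theta$ and $S$, but \emph{not on $K$, $L$, $n$ or $t$}.

Choose $\beta=\pm4^{-r}$ with the sign of $t$ so that
\[
|t|L/c_0<|\beta|\leq4|t|L/c_0 .
\]
If $\kappa=0$ then $r$ is bounded in terms of $M$, so in both cases $H\leq C'$. For a vector $\bL=(L_1,\dots,L_n)$ of integers in $[L,RL]$, let $Y(\bL)$ be the corresponding comb. By Proposition \ref{count} it has exactly one eigenvalue $\tau(\bL)$ of modulus at most $c_0/(RL)$. This eigenvalue has the sign of $t$, and
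\begin{equation}\label{range}
|t|/R<|\tau(\bL)|<R|t|,\qquad|\tau(RL,L,\dots,L)|<|t|<|\tau(L,\dots,L)| .
\end{equation}
We first show that the eigenform decays along the comb, but not too quickly. We treat the head as cell $0$.

\begin{lemma}\label{decay}
There is $\Theta=\Theta(M)\geq4$ such that the following holds whenever $e^{\alpha S}\geq\Theta^4$ and $L$ is large in terms of $M$ and $S$. Let $\xi$ be an eigenform for $\tau=\tau(\bL)$, with periods $u$. For $1\leq j\leq n$:
\begin{enumerate}
\item $0<|x_j|\leq4^{-j}|x_0|$;
\item on every edge of leg $j$, the second coordinate of $u$ has modulus at least $0.9\,|x_{j-1}|$;
\item if $w$ lies in cell $j-1$, $j$ or $j+1$, then $\sup_{P_v}|\xi|\leq C'|x_j|e^{\alpha\dist(v,w)/4}$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq j\leq n+1$, let $m_j$ be the maximum of $|u|_v$ over cell $j$, and put
\[
\hat m_j=\max_i\Theta^{-|i-j|}m_i,\qquad X_j=\max_i\Theta^{-|i-j|}|x_i| .
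\]
Cells $i$ and $j$ are at distance at least $S(|i-j|-1)$. So, in the notation of Lemma \ref{local}, $\mu_v\leq\Theta\hat m_j$ on cell $j$. In particular $\hat m_j>0$. Write $\epsilon_j$ for any quantity bounded by $C'\hat m_j/L$. Since $|\tau|\leq1/L$, each defect in cell $j$ is an $\epsilon_j$. For $1\le j\le n$, cell $j$ has only $S+2$ vertices off its leg, so
\begin{equation}\label{spine}
w_j=x_{j-1}+x_{j+1}+\epsilon_j,\qquad x_{n+1}=\kappa x_n+\epsilon_{n+1},
\end{equation}
and the first edge of leg $j$ carries $(x_j+\epsilon_j,w_j)$.

\emph{Upper bound.} Let $W$ be the maximum of $|u_e|$ on leg $j$. At the $i$th vertex of the leg, $\mu_v\leq W+e^{-\alpha i}\Theta\hat m_j$. As $|\tau|L_j\leq R^2\theta$, the defects on the leg sum to at most $C\theta W+\epsilon_j$. For small $\theta$ this gives first $W\leq2|w_j|+\epsilon_j$, and then
\begin{equation}\label{leg}
|u_e-(\sigma w_j,w_j)|\leq C\theta|w_j|+\epsilon_j\quad\text{on leg $j$,}
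\end{equation}
where we may assume that $C\theta\leq1/100$. Together with \eqref{head} and \eqref{spine}, this shows that $m_j\leq C\Theta X_j+\epsilon_j$ for all $0\leq j\leq n+1$. Taking weighted maxima gives $\hat m_j\leq C\Theta X_j+C'\hat m_j/L$. So for large $L$ we have $\hat m_j\leq C'X_j$. Since $\sigma\leq1/20$, we obtain
\begin{equation}\label{upper}
|x_j|\leq\tfrac1{10}(|x_{j-1}|+|x_{j+1}|)+C'X_j/L\qquad(1\leq j\leq n+1),
\end{equation}
with $x_{n+2}=0$.

\emph{Lower bound.} We claim that there is $z=z(M)\in(0,1)$, independent of $\Theta$ and $S$, such that
\begin{equation}\label{lower}
|x_j|\geq z|w_j|-C'X_j/\sqrt L\qquad(1\leq j\leq n).
\end{equation}
For $\kappa=1/20$ this follows from \eqref{leg}. Suppose that $\kappa=0$. Let $e$ be the first edge of leg $j$, and let $x=x_j+\epsilon_j$ be the first coordinate of $u_e$. Extend $\chi_e$ to a function $\chi$ which is $1$ on the leg and $0$ on the rest of the complement of $N_e$. Let $h$ be the form $\zeta$ of the constant vector $(0,1)$. It is closed on the support of $\chi$, so
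\[
|\tau\langle\xi,\chi h\rangle|=\Big|\int_Y d\xi\wedge\chi h\Big|=\Big|\int_{N_e}d\chi_e\wedge\xi\wedge h\Big|=|x| .
\]
Let $Z$ be the $L^2$ norm of $\xi$ on the leg. By \eqref{leg}, $L_j^{1/2}|w_j|\leq CZ+C'X_j$. Apply Lemma \ref{periods}(3) to $\eta=\chi(\xi-w_jh)$. The vertices near $e$ contribute at most $C'X_j^2$. On the rest of the leg $d\eta=d\xi$, and the periods of $\eta$ are bounded by \eqref{leg}. For small $\theta$ and large $L$, Cauchy--Schwarz gives
\[
\langle\xi,\eta\rangle\leq CZ\big(\theta L_j^{1/2}|w_j|+|\tau|Z+C'X_j\big)+C'X_j^2\leq Z^2/2+C'X_j^2 .
\]
On the other hand $\langle\xi,\eta\rangle\geq Z^2-|w_jx/\tau|$. Hence
\[
|w_jx|\geq|\tau|\big(L|w_j|^2/C-C'X_j^2\big).
\]
So either $|w_j|\leq C'X_j/\sqrt L$, or $|x|\geq|\tau|L|w_j|/(2C)$. By \eqref{range} we have $|\tau|L\geq\theta/(MR)$, and \eqref{lower} follows in both cases. We now set $\Theta=4/z$.

\emph{Conclusion.} If $X_j>|x_j|$, then by the definition of $X_j$ some neighboring index $i=j\pm1$ has $X_i=\Theta X_j$. If $X_j=|x_j|$ and $j\geq1$, then by \eqref{upper} some neighboring index has $X_i\geq4X_j$. Descending induction from $j=n+1$ gives $X_{j-1}\geq4X_j$ for all $j\geq1$. In particular $X_0=|x_0|$.

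Suppose that $X_{j-1}=|x_{j-1}|$ for some $j\leq n$. Since $|x_{j+1}|\leq X_{j-1}/16$, equations \eqref{spine} and \eqref{lower} give, for large $L$,
\[
|x_j|\geq zX_{j-1}/2>X_{j-1}/\Theta .
\]
This rules out $X_{j-1}=\Theta X_j$, so $X_j=|x_j|$. By induction $X_j=|x_j|$ for all $j\leq n$, which proves (1). Part (2) follows from \eqref{spine}, \eqref{leg} and $|x_{j+1}|\leq|x_{j-1}|/16$. For (3), if $v$ lies in cell $i$ then $\sup_{P_v}|\xi|\leq C'X_i\leq C'\Theta^{|i-j|}|x_j|$, while $\dist(v,w)\geq S(|i-j|-2)$.
\end{proof}

Fix $S$ as in the lemma. Part (3) says that the eigenform grows more slowly than a change of metric decays. More precisely, suppose that $Y=Y(\bL)$ shares a region $U$ with $Y'$ as in Proposition \ref{inflex}, and that the pieces of $U$ meeting $\partial U$ lie in cells $j-1$, $j$, $j+1$. Since $dF^*\xi=\tau F^*(*\xi)$, on $U\subset Y'$ we have
\begin{equation}\label{transplant}
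|dF^*\xi|\leq C'|\tau x_j|e^{\alpha D/4},\qquad|(*d-\tau)F^*\xi|\leq C'|\tau x_j|e^{-3\alpha D/4}.
\end{equation}
In our applications $\partial U$ has at most two components, so $\int_Ue^{-\alpha D/2}\leq C$ by the quadratic growth of the comb.

\begin{lemma}\label{exchange}
There is an integer $K=K(M)$ such that the following holds for large $L$. Suppose that $j<n$, $L_j>L$ and $L_{j+1}+K\leq RL$. Let $\bL'$ be obtained from $\bL$ by decreasing $L_j$ by $1$ and increasing $L_{j+1}$ by $K$. Then $|\tau(\bL')|<|\tau(\bL)|$.
\end{lemma}

\begin{proof}
Let $\xi$ be the eigenform for $\tau=\tau(\bL)$, normalized by $x_j=1$. We will find a form on $Y'=Y(\bL')$ on which $Q_\tau$ is negative. Let $U$ be $Y(\bL)$ without the last block and the cap of leg $j$, and without the cap of leg $j+1$. Then $Y'$ consists of $U$, two caps and $K$ new blocks.

Let $e$ be one of the two edges leaving $U$. In $Y(\bL)$ there are at most two vertices beyond $e$, and by Lemmas \ref{periods}(1) and \ref{decay}(3) their defects are at most $C'|\tau|$. So if $y_e$ is the second coordinate of $u_e$, then $u_e$ is within $C'|\tau|$ of $(\sigma y_e,y_e)$. Let $h_e$ be the form $\zeta$ of the constant vector $(\sigma y_e,y_e)$ on $Y'$. It is closed on $N_e$ and on all the pieces beyond $e$. By Lemma \ref{periods}(2), on $N_e$ we have
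\[
\xi=h_e+df+\gamma,\qquad\|\gamma\|\leq C'|\tau|,\qquad\|f\|+\|df\|\leq C',
\]
where $f$ has mean zero. Define $\eta$ on $Y'$ to be $F^*\xi$ on $U$ outside these two collars, to be
\[
h_e+d\big((1-\chi_e)f\big)+(1-\chi_e)\gamma
\]
on each of them, and to be $h_e$ beyond $e$. These definitions match by Proposition \ref{inflex}(1).

Put $E=*d\eta-\tau\eta$. On the two collars $d\gamma=d\xi$, so $d\eta$ and $E$ have $L^2$ norm at most $C'|\tau|$ there. Beyond them $d\eta=0$. Together with \eqref{transplant}, this gives
\begin{equation}\label{cost}
Q_\tau(\eta)=\langle E,*d\eta\rangle\leq C'\tau^2 .
\end{equation}

We may assume that $L\geq K$. Consider the assignment on $Y'$ which increases linearly from $(0,0)$ to $(1,0)$ along the last $K$ old blocks of leg $j+1$, decreases linearly to $(0,0)$ along the $K$ new blocks, and vanishes elsewhere. Let $\nu$ be its form $\zeta$. Then $|d\nu|\leq C/K$, and all the vectors are parallel, so \eqref{hel} gives
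\begin{equation}\label{tent}
Q_\tau(\nu)\leq C_1/K
\end{equation}
for an absolute constant $C_1$. The symmetric bilinear form of $Q_\tau$ satisfies $Q_\tau(\eta,\nu)=\int_{Y'}E\wedge d\nu$. Since $d\nu$ vanishes on collars, \eqref{transplant} shows that the old blocks contribute at most $C'|\tau|/K$ in modulus. On the new blocks $E=-\tau h_e$ is closed, where $e$ is now the edge of leg $j+1$ leaving $U$. By Stokes' theorem they contribute $\pm\tau y_e$, and $|y_e|\geq0.9$ by Lemma \ref{decay}(2). So $|Q_\tau(\eta,\nu)|\geq|\tau|/2$ for large $K$.

Take $s=\pm K|\tau|/(2C_1)$, with sign opposite to that of $Q_\tau(\eta,\nu)$. By \eqref{cost} and \eqref{tent},
\[
Q_\tau(\eta+s\nu)\leq C'\tau^2-|s\tau|+\frac{C_1s^2}{K}=\Big(C'-\frac K{4C_1}\Big)\tau^2 .
\]
This is negative for large $K$, since $C'$ does not depend on $K$. Thus $Y'$ has an eigenvalue strictly between $0$ and $\tau$, which can only be $\tau(\bL')$.
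\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Call $\bL$ \emph{low} if $|\tau(\bL)|<|t|$. We claim that for each $j\leq n$ there is a low vector of the form
\[
(L_1,\dots,L_j,L,\dots,L),\qquad L_j>L,
\]
which ceases to be low when $L_j$ is decreased by $1$. For $j=1$ this follows from \eqref{range}. Given such a vector with $j<n$, consider
\[
(L_1,\dots,L_j-1,L+i,L,\dots,L),\qquad0\leq i\leq K .
\]
It is not low for $i=0$, and by Lemma \ref{exchange} it is low for $i=K$. The least $i$ for which it is low proves the claim for $j+1$.

Let $\bL$ be the vector obtained for $j=n$, with eigenvalue $\tau$ and eigenform $\xi$. Let $U$ consist of the head and the first $n-1$ cells of $Y(\bL)$, and let $e$ be the edge leaving $U$. Consider any $Y'$ whose diagram contains $U$. Cut $F^*\xi$ off by $1-\chi_e$ on $N_e$ and extend it by zero to a form $\eta$ on $Y'$. By \eqref{transplant} and Lemma \ref{decay},
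\[
\|(*d-\tau)\eta\|\leq C'|x_n|\leq C'4^{-n}|x_0| .
\]
For large $n$ the image of $F$ contains the head, so $\|\eta\|\geq|x_0|/C$. Hence $*d$ on $Y'$ has a point of its spectrum within $C'4^{-n}$ of $\tau$. For large $n$ this point is non-zero, because $|\tau|>|t|/R$.

First take $Y'$ to be the comb with $L_n$ decreased by $1$. For large $n$ the eigenvalue just found has modulus less than $c_0/(RL)$, so it is the unique small eigenvalue of this comb. That eigenvalue has modulus at least $|t|$, whereas $|\tau|<|t|$, and both have the sign of $t$. Therefore $|\tau-t|\leq C'4^{-n}$. Now take $Y'$ to be any join involving $Y(\bL)$. It has an eigenvalue within $2C'4^{-n}$ of $t$, as required.
\end{proof}

\end{document}
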